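\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amstext,amsthm,a4,amssymb}
\numberwithin{equation}{section}

\def\mF{\mathcal{F}}
\def\mM{\mathcal{M}}
\def\mR{\mathcal{R}}
\def\bR{\mathbf{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Enlargeable foliations: a short proof]{Scalar curvature of enlargeable foliations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's theorem that an enlargeable foliation has no metric of positive leafwise scalar curvature when the manifold or the foliation is spin. The only analysis needed is the Lichnerowicz formula and the index theorem for one twisted Dirac operator on a closed manifold.
\end{abstract}

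\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{s0}

Large covering spaces obstruct positive scalar curvature. Gromov and Lawson \cite{GL80}, \cite{GL83} made this precise for spin manifolds through the notion of enlargeability. Zhang \cite{Z20} showed that the obstruction persists when the scalar curvature is measured only along the leaves of a foliation. The purpose of this paper is to give a short and self-contained proof of his theorem.

Consider a closed manifold $M$ of dimension $n$, an integrable subbundle $F\subseteq TM$ and a Euclidean metric $g^F$ on $F$. We write $k^F(x)$ for the scalar curvature at $x$ of the leaf through $x$. On a covering $\widetilde M$ of $M$, the lift $\widetilde F$ of $F$ is given the lifted metric.

\begin{defn}[\cite{Z20}]\label{t0.1}
The foliation $(M,F)$ is \emph{enlargeable} if for every $\varepsilon>0$ some covering $\widetilde M$ admits a smooth map $f$ to the unit sphere $S^n$ such that $f$ is constant outside a compact set, $\deg(f)\neq0$, and $|f_*X|\leq\varepsilon|X|$ for all $X\in\widetilde F$.
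\end{defn}

Here $\widetilde M$ is oriented, so that the degree is defined, and it may be noncompact. As $M$ is compact, the condition does not depend on $g^F$.

\begin{thm}[Zhang {\cite[Theorem 0.2]{Z20}}]\label{t0.2}
Suppose that $(M,F)$ is enlargeable and that either {\rm (i)} $TM$ is spin, or {\rm (ii)} $F$ is spin. Then no metric $g^F$ has $k^F>0$ everywhere on $M$.
\end{thm}

The case $F=TM$ is the Gromov-Lawson theorem. Benameur and Heitsch \cite{BH} obtained (ii) for foliations with Hausdorff homotopy groupoid.

The proof in \cite{Z20} is built on \cite{Z17} and takes place on the Connes fibration \cite{Co86}, the bundle of all metrics on $TM/F$. It uses sub-Dirac operators, their asymptotics in a two-parameter adiabatic limit, and the geodesic geometry of the fibres. For noncompact $\widetilde M$ and $F\neq TM$ the details were written out by Su and Zhang \cite{SZ}. There the noncompactness of the covering and that of the fibres each require a deformation and a gluing, and the estimates are patched together by cutting off spinors. The later papers \cite{SWZ}, \cite{Ch}, \cite{CS} also work with deformed sub-Dirac operators. They reach sharp inequalities, which we do not pursue.

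We keep the Connes fibration and its rescaling, and shorten the rest as follows.
\begin{enumerate}
\item A single section $s=(u,v)$ of a real vector bundle controls both kinds of noncompactness. Here $u$ is the stereographic projection of $f$, and $v$ is a small multiple of a matrix logarithm. No bundle is pulled back from the sphere, and no geodesics are needed.
\item We double a sublevel set of $|s|$ once, and use an ordinary twisted Dirac operator on the double. Its index counts the zeros of $s$, and the vanishing argument is a pointwise inequality. The foliation plays no role in this step.
\item The limit of the scalar curvature is found by counting powers of one parameter in the Lie brackets of a frame.
\end{enumerate}
Compact and noncompact coverings are treated together, and (i) and (ii) differ only in the choice of an auxiliary bundle. No result of the papers above is used.

Several ideas are borrowed. The rescaling comes from \cite{LZ} and \cite{Z17}, and the statement of Lemma \ref{t1.3} is contained in \cite[Proposition 1.4]{Z17}. Our logarithm is a closed formula for the radial vector field of \cite[\S2]{Z17}, whose use goes back to \cite{Co86}. Gromov \cite{Gr96}, \cite{Gr23} has advocated treating the rescaled fibration as an ordinary manifold of positive scalar curvature. Doubling replaces the relative index theorem already in \cite{Z20}. Deforming by Clifford multiplication with a section is Witten's device \cite{W}; see \cite{YZ}, \cite{To} for Euler numbers in scalar curvature problems. Potentials that grow towards a boundary are used by Cecchini \cite{Ce}, Zeidler \cite{Ze} and Wang-Xie-Yu \cite{WXY}, and Proposition \ref{t1.2} is a twisted, non-sharp relative of the cube inequality of \cite{WXY}.

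\section{Proof of Theorem \ref{t0.2}}\label{s1}

Sections \ref{s1.1} and \ref{s1.2} establish a Riemannian inequality, first on closed manifolds and then on noncompact ones. Section \ref{s1.3} contains the two facts that we need about the Connes fibration. These are combined in Section \ref{s1.4}.

\subsection{The case of a closed Riemannian manifold}\label{s1.1}

Let $N$ be an oriented Riemannian manifold of dimension $m$ without boundary, with scalar curvature $k^{TN}$. Let $W$, $U$ be oriented Euclidean vector bundles on $N$ with Euclidean connections. We call $(N,W,U)$ \emph{admissible} if
\[
{\rm rk}(W)=m\qquad\text{and}\qquad TN\oplus W\oplus U\ \text{is spin}.
\]
Let $R$ be the curvature of $W\oplus U$. For $s\in\Gamma(W)$, we denote by $|\nabla s|$ and $|R|$ the pointwise suprema of $|\nabla_Xs|$ and $|R(X,Y)|$ over unit vectors $X$, $Y$. If $s$ has finitely many zeros, all nondegenerate, then $\#(s)$ denotes their number counted with signs. For closed $N$ this is the Euler number $\langle e(W),[N]\rangle$.

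\begin{lemma}\label{t1.1}
Let $(N,W,U)$ be admissible, with $N$ closed, $m$ even and $\langle e(W),[N]\rangle\neq0$. Then for every $\zeta\in\Gamma(W)$ there is a point of $N$ at which
\begin{align}\label{1.1}
\frac{k^{TN}}{4}-C_0|R|\leq m|\nabla\zeta|-|\zeta|^2.
\end{align}
The constant $C_0$ depends only on $m$ and ${\rm rk}(U)$.
\end{lemma}

\begin{proof}
After adding a trivial line to $U$ if necessary, we have ${\rm rk}(U)=2l$. Let $S$ be the complex spinor bundle of $TN\oplus W\oplus U$, with the induced connection and the skew-adjoint Clifford action $c$, where $c(a)^2=-|a|^2$. We grade $S$ by the Clifford volume element of $TN\oplus W$. This is a parallel involution, for which $c(a)$ is odd whenever $a\in TN\oplus W$. Let $D=\sum_{i=1}^mc(e_i)\nabla_{e_i}$, where $(e_i)$ is an orthonormal frame of $TN$.

Locally, $D$ is the spin Dirac operator of $N$ twisted by $S(W)\otimes S(U)$, with $S(W)=S_+(W)\oplus S_-(W)$ graded and $S(U)$ ungraded. The Chern character forms of these local spinor bundles are globally defined. The Atiyah-Singer theorem for Clifford modules \cite[Theorem 4.3]{BGV} reads
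\[
{\rm ind}(D_+)=\pm\int_N\widehat A(TN)\,\big({\rm ch}(S_+(W))-{\rm ch}(S_-(W))\big)\,{\rm ch}(S(U)).
\]
The middle factor equals $\pm e(W)\widehat A(W)^{-1}$ (cf. \cite[Chap. III, \S11]{LM}), and $e(W)$ has top degree. Hence
\begin{align}\label{1.2}
{\rm ind}(D_+)=\pm2^l\langle e(W),[N]\rangle\neq0 .
\end{align}

The operator $B=D+\sqrt{-1}\,c(\zeta)$ is odd and self-adjoint, and has the same symbol as $D$. By (\ref{1.2}) it has a nonzero kernel. Since $c(\zeta)$ anticommutes with each $c(e_i)$, the Lichnerowicz formula \cite[Theorem 3.52]{BGV} gives
\[
B^2=\nabla^*\nabla+\frac{k^{TN}}4+\mR+\sqrt{-1}\sum_{i=1}^mc(e_i)c(\nabla_{e_i}\zeta)+|\zeta|^2 .
\]
Here $\mR$ is a universal linear expression in $R$, so that $|\mR|\leq C_0|R|$. If (\ref{1.1}) failed at every point, $B^2$ would be strictly positive, a contradiction.
\end{proof}

\subsection{The noncompact case}\label{s1.2}

In the next statement $N$ need not be complete, and $m$ may have either parity.

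\begin{prop}\label{t1.2}
Let $(N,W,U)$ be admissible, $s\in\Gamma(W)$ and $L>0$. Suppose that $K=\{|s|\leq1\}$ is compact, that $|\nabla s|\leq L$ on $K$, and that the zeros of $s$ are nondegenerate with $\#(s)\neq0$. Then
\begin{align}\label{1.3}
\min_K\left(k^{TN}-C|R|\right)\leq CL^2,
\end{align}
where $C$ depends only on $m$ and ${\rm rk}(U)$.
\end{prop}

\begin{proof}
If $m$ is odd, we pass to the Riemannian product $N\times\bR$, the bundle $W\oplus\bR$ and the section $(x,\tau)\mapsto(s(x),L\tau)$. So we may assume that $m$ is even.

\emph{Step 1: the double.} Choose a regular value $r\in(\frac34,1)$ of $|s|$, and let $\widehat N$ be the double of the compact manifold $N_r=\{|s|\leq r\}$. Its tangent bundle consists of two copies of $TN_r$, glued along $\partial N_r$ by the reflection that reverses the outer normal $\nu$. Define $\widehat W$ by gluing two copies of $W|_{N_r}$ by the reflection that reverses $s$, and $\widehat U$ by gluing two copies of $U|_{N_r}$ by the identity. We orient $\widehat N$ and $\widehat W$ by reversing both orientations on the second copy.

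The gluing map of $T\widehat N\oplus\widehat W$ is the rotation by $\pi$ in the plane with basis $(\nu,s)$. Decreasing the angle to $0$ deforms it to the identity. Thus $T\widehat N\oplus\widehat W\oplus\widehat U$ is isomorphic to the pullback of $TN\oplus W\oplus U$ under the folding map $\widehat N\to N_r$, and is spin.

The section $s$ on the first copy and the section $-s$ on the second fit together to a continuous section $\sigma$ of $\widehat W$. Inside a thin collar of $\partial N_r$, we modify $\sigma$, the metrics and the connections so that they become smooth, keeping $|\sigma|>\frac34$ there. Then $(\widehat N,\widehat W,\widehat U)$ is admissible. The set $\widehat K=\{|\sigma|\leq\frac34\}$ consists of two copies of $\{|s|\leq\frac34\}$, near which nothing has been modified. On the second copy, the sign of a zero is multiplied by $-1$ for each of the two orientations, and by $(-1)^m=1$ for the passage from $s$ to $-s$. Therefore
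\[
\langle e(\widehat W),[\widehat N]\rangle=\#(\sigma)=2\,\#(s)\neq0 .
\]

\emph{Step 2: the potential.} Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac14]$, $\chi=0$ on $[\frac34,\infty)$ and $|\chi'|\leq3$. For $0<\eta\leq1$, we apply Lemma \ref{t1.1} on $\widehat N$ to
\[
\zeta=\frac{\lambda\sigma}{\rho},\qquad\text{where}\quad\rho=\chi(|\sigma|)+\eta,\quad\lambda=80\,mL .
\]

Outside $\widehat K$ we have $\zeta=\lambda\sigma/\eta$. There $|\zeta|^2\geq 9\lambda^2/(16\eta^2)$, while the other terms of (\ref{1.1}) are uniformly $O(1/\eta)$, because $\widehat N$ is compact. So for small $\eta$ the point given by Lemma \ref{t1.1} lies in $\widehat K$.

On $\widehat K$ we have $\rho\leq2$, $|\nabla\sigma|\leq L$ and $|d\rho|\leq3L$. Hence $|\nabla\zeta|\leq5\lambda L/\rho^2$, and
\[
m|\nabla\zeta|-|\zeta|^2\leq\frac{\lambda^2}{\rho^2}\left(\frac1{16}-|\sigma|^2\right)\leq\frac{\lambda^2}{16}.
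\]
The last inequality holds because $\rho\geq1$ wherever $|\sigma|\leq\frac14$. Thus $k^{TN}-4C_0|R|\leq1600\,m^2L^2$ at some point of $K$.
\end{proof}

\subsection{The Connes fibration}\label{s1.3}

Let $\Omega$ be any manifold with an integrable subbundle $F$ and a metric $g^F$. Put $Q=T\Omega/F$ and $q={\rm rk}(Q)$. The Connes fibration $\pi:\mM\to\Omega$ is the open subset of ${\rm Sym}^2Q^*$ formed by the positive definite forms. (If $q=0$, then $\mM=\Omega$.)

Let $(x,y)$ be a foliated chart, in which the leaves are $\{y={\rm const}\}$. The $\partial/\partial y^\mu$ form a frame of $Q$. We obtain coordinates $(x,y,h)$ on $\mM$, where $h$ is the Gram matrix of this frame. Under a change of foliated chart, the new $(y,h)$ is locally a function of the old $(y,h)$ alone. So the $\partial/\partial x^i$ span an integrable subbundle $\mF\cong\pi^*F$ of $T\mM$. With the metric $g^\mF=\pi^*g^F$, its leaves project by local isometries to those of $F$.

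Let $V=\ker\pi_*$, and choose a splitting
\[
T\mM=\mF\oplus V\oplus H .
\]
Then $H\cong\pi^*Q$ has the tautological metric $g^H$, which at the point $h$ is $h$ itself. An orthonormal frame of $H$ identifies $V\cong{\rm Sym}^2H^*$ with the symmetric $q\times q$ matrices, and we define $g^V$ by $|a|^2={\rm tr}(a^2)$.

In each chart, the Gram-Schmidt process turns the $\partial/\partial y^\mu$ into an orthonormal frame of $H\cong\pi^*Q$, which in turn induces an orthonormal frame of $V$. We call these frames \emph{distinguished}. Their coefficients with respect to the $\partial/\partial y^\mu$, respectively the $\partial/\partial h_{\mu\nu}$, depend only on $h$. The transition matrices between distinguished frames are locally constant along the leaves of $\mF$. Patching the trivial connections of these frames by a partition of unity, we therefore get Euclidean connections on $V$ and $H$ for which every distinguished frame is parallel along $\mF$. We fix these connections. Their curvatures satisfy
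\begin{align}\label{1.4}
R^V(X,Y)=0,\qquad R^H(X,Y)=0\qquad\text{for } X,\,Y\in\mF .
\end{align}

For $0<t\leq1$, let $k_t$ be the scalar curvature of the Riemannian metric
\begin{align}\label{1.5}
g_t=g^\mF\oplus t^{-4}g^V\oplus t^{-6}g^H .
\end{align}

\begin{lemma}\label{t1.3}
As $t\to0$, $k_t$ tends to $\pi^*k^F$ uniformly on compact subsets of $\mM$.
\end{lemma}

\begin{proof}
Let $(e_a)$ be an orthonormal frame on a Riemannian manifold, and write $[e_a,e_b]=\sum_d\theta_{ab}^de_d$. By the Koszul formula, the scalar curvature is
\begin{align}\label{1.6}
2\sum_{a,b}e_a\big(\theta_{ab}^b\big)-\sum_a\Big(\sum_b\theta_{ab}^b\Big)^2
-\frac14\sum_{a,b,d}\big(\theta_{ab}^d\big)^2-\frac12\sum_{a,b,d}\theta_{ab}^d\theta_{ad}^b .
\end{align}

On $\mM$, let $(e_a)$ consist of the lift of an orthonormal frame of $F$ and the distinguished frames of $V$ and $H$. Give $e_a$ the weight $w_a=0$, $2$ or $3$ according as it lies in $\mF$, $V$ or $H$. The frame $(t^{w_a}e_a)$ is orthonormal for $g_t$, and its structure functions are $t^{w_a+w_b-w_d}\theta_{ab}^d$. We claim that these are $O(t)$, with their derivatives, unless $w_a=w_b=w_d=0$. By antisymmetry there are four cases.
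\begin{itemize}
\item If $w_a,w_b>0$, the exponent is at least $2+2-3=1$.
\item If $e_a,e_b\in\mF$, then $[e_a,e_b]\in\mF$, so only $w_d=0$ occurs.
\item If $e_a\in\mF$ and $e_b\in V$, then $[e_a,e_b]=0$. Indeed the coefficients of $e_a$ do not depend on $h$, and those of $e_b$ do not depend on $x$.
\item If $e_a\in\mF$ and $e_b\in H$, then $[e_a,e_b]y^\mu=e_a(e_by^\mu)=0$, as $e_by^\mu$ depends only on $h$. So $[e_a,e_b]\in\mF\oplus V$, and the exponent is at least $3-2=1$.
\end{itemize}
This proves the claim. When (\ref{1.6}) is written for $g_t$, the only terms that survive as $t\to0$ are thus those with all indices in $\mF$. By (\ref{1.6}) for a leaf, their sum is $\pi^*k^F$.
\end{proof}

Now fix a metric $\gamma$ on $Q$. At a point $h\in\pi^{-1}(z)$, let $A$ be the Gram matrix of $\gamma_z$ in an $h$-orthonormal basis of $Q_z$, and put
\begin{align}\label{1.7}
v=\log A .
\end{align}
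The logarithm commutes with orthogonal conjugation, so $v$ is a well-defined smooth section of $V$.

\begin{lemma}\label{t1.4}
{\rm (a)} On the fibre $\pi^{-1}(z)$, the section $v$ vanishes only at $h=\gamma_z$, where its derivative along the fibre is $-{\rm Id}$.

{\rm (b)} Let $\Omega_1\subseteq\Omega$ be compact. Then $|v|$ is proper on $\pi^{-1}(\Omega_1)$, and there is $\Lambda>0$ such that on the whole of $\pi^{-1}(\Omega_1)$,
\begin{align}\label{1.8}
|\nabla_Xv|\leq\Lambda|X|\qquad\text{for } X\in\mF .
\end{align}
\end{lemma}

\begin{proof}
We have $v=0$ exactly when $A=I$, that is, when $h=\gamma_z$. Along a path $h=\gamma_z+\tau a$ we have $A=I-\tau a+O(\tau^2)$. This proves (a). Properness holds because $|v|\leq T$ implies $e^{-T}\gamma_z\leq h\leq e^T\gamma_z$.

Cover $\Omega_1$ by finitely many compact subsets of foliated charts. In each chart let $G(x,y)$ be the Gram matrix of $\gamma$ in the frame $\partial/\partial y^\mu$. There is $\Lambda_0>0$ such that $-\Lambda_0G\leq X(G)\leq\Lambda_0G$ on these compact sets, for all unit vectors $X\in F$. In the distinguished frame, $A=P^{\top}GP$ with $P$ depending only on $h$. So for every $h$ and every unit vector $X\in\mF$,
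\begin{align}\label{1.9}
-\Lambda_0A\leq X(A)\leq\Lambda_0A .
\end{align}
Differentiating $\log A=\int_0^\infty\big((1+r)^{-1}-(A+r)^{-1}\big)\,dr$, we get
\[
\nabla_Xv=X(\log A)=\int_0^\infty(A+r)^{-1}X(A)(A+r)^{-1}\,dr .
\]
Since $\int_0^\infty A(A+r)^{-2}\,dr=I$, (\ref{1.9}) gives $-\Lambda_0I\leq\nabla_Xv\leq\Lambda_0I$. So (\ref{1.8}) holds for any $\Lambda>\sqrt q\,\Lambda_0$.
\end{proof}

\subsection{The case of enlargeable foliations}\label{s1.4}

Let $(M,F)$ be as in Theorem \ref{t0.2}, and let $g^F$ be any metric on $F$. Fix $\varepsilon>0$ and take $f:\widetilde M\to S^n$ as in Definition \ref{t0.1}, with $f=x_0$ outside a compact set. We may assume that $\widetilde F$ is oriented, since passing to a double cover only doubles the degree.

Let $\Omega=\widetilde M\setminus f^{-1}(x_0)$, and write $F$ again for $\widetilde F|_\Omega$. Let $\phi:S^n\setminus\{x_0\}\to\bR^n$ be the stereographic projection, which satisfies $|d\phi|=(1+|\phi|^2)/2$. Choose a regular value $p_0$ of $\phi\circ f$ with $|p_0|\leq1$, and put
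\[
u=\phi\circ f-p_0:\Omega\longrightarrow\bR^n .
\]
This map is proper, its zeros are nondegenerate, and $\#(u)=\pm\deg(f)$. On the compact set $\Omega_1=\{|u|\leq1\}$ we have $|du(X)|\leq3\varepsilon|X|$ for $X\in F$.

Let $\mM$ be the Connes fibration of $(\Omega,F)$, and let $\Lambda$ be given by Lemma \ref{t1.4} for $\Omega_1$. On $\mM$ we set
\[
W=\bR^n\oplus V,\qquad s=\left(u\circ\pi,\ \frac{\varepsilon}{\Lambda}\,v\right),\qquad
U=\begin{cases}0&\text{in case (i),}\\ H&\text{in case (ii).}\end{cases}
\]
Here $\bR^n$ has the trivial metric and connection, while $V$ and $H$ have the metrics $g^V$, $g^H$ and the connections fixed in Section \ref{s1.3}. None of these data depends on $t$. We check the hypotheses of Proposition \ref{t1.2} for $N=(\mM,g_t)$.

\emph{Admissibility.} The bundle $H$ is oriented, hence so are $V\cong{\rm Sym}^2H^*$, $W$ and $T\mM\cong\pi^*T\Omega\oplus V$. Clearly ${\rm rk}(W)=\dim\mM$. Moreover,
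\[
T\mM\oplus W\oplus U\cong
\begin{cases}
\pi^*T\Omega\oplus(V\oplus V)\oplus\bR^n&\text{in case (i),}\\
\pi^*F\oplus(H\oplus H)\oplus(V\oplus V)\oplus\bR^n&\text{in case (ii).}
\end{cases}
\]
This bundle is spin, because $w_2(E\oplus E)=w_1(E)^2=0$ for any oriented bundle $E$.

\emph{The zeros.} The set $K=\{|s|\leq1\}$ lies in $\pi^{-1}(\Omega_1)$ and is compact by Lemma \ref{t1.4}(b). By Lemma \ref{t1.4}(a), the zeros of $s$ are the points $\gamma_z$ with $u(z)=0$. At such a point the derivative of $s$ is block triangular, with diagonal blocks $du$ and $-(\varepsilon/\Lambda){\rm Id}_V$. So the zeros are nondegenerate, and $\#(s)=\pm\deg(f)\neq0$.

\emph{The bounds.} By (\ref{1.8}), $|\nabla_Xs|\leq4\varepsilon|X|$ on $K$ for $X\in\mF$. By (\ref{1.4}), $R(X,Y)=0$ for $X,Y\in\mF$. By (\ref{1.5}), the $V\oplus H$ component of a $g_t$-unit vector has $g_1$-length at most $t^2$. Since $\nabla s$ and $R$ are fixed tensors and $K$ is compact, we get on $K$
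\[
|\nabla s|_{g_t}\leq4\varepsilon+O(t^2),\qquad|R|_{g_t}=O(t^2).
\]

For all small $t$, Proposition \ref{t1.2} therefore applies with $L=5\varepsilon$ and yields $\min_Kk_t\leq25\,C\varepsilon^2+O(t^2)$. Letting $t\to0$ with $\varepsilon$ fixed, we find from Lemma \ref{t1.3} that
\begin{align}\label{1.10}
\inf_Mk^F\leq25\,C\varepsilon^2 .
\end{align}
The constant $C$ depends only on $\dim\mM=n+q(q+1)/2$ and on ${\rm rk}(U)$, and so not on $\varepsilon$. As $\varepsilon$ is arbitrary, $\inf_Mk^F\leq0$. Since $M$ is compact, $k^F$ cannot be positive everywhere. This proves Theorem \ref{t0.2}. \qed

\begin{rem}\label{t1.5}
The derivation of (\ref{1.10}) from the map $f$ uses neither compactness nor completeness of $M$, and it needs the spin condition only on $\widetilde M$. So it also proves the extension of Theorem \ref{t0.2} to noncompact enlargeable Riemannian manifolds, which is due to Su and Zhang \cite{SZ}.
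\end{rem}

\end{document}
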